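\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\tY}{\widetilde Y}
\newcommand{\GG}{\mathcal G}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}
\title{The rigidity of Ramanujan graphs under changes of degree and size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Strongly explicit expanders of a prescribed degree and size are usually
obtained by applying a fixed operation to a known family. We prove that
such operations cannot preserve the exact Ramanujan bound. First, among
all products of an edge-colored graph with a fixed finite graph labeled by
words, only the identity maps all Ramanujan graphs to Ramanujan graphs.
Second, every local replacement in a tree-like neighborhood that changes
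the number of vertices destroys the Ramanujan property of some graphs.
Third, if the bound $2\sqrt{k-1}$ for a $k$-regular graph defined by words
in a quaternion group, with any number of primes inverted, is a formal
consequence of the Ramanujan conjecture, then $k-1$ is a prime power and
the graph is a quotient of a Bruhat--Tits tree. The results cover
operations that create no short cycles, to which the known obstruction
does not apply. The proofs compare two invariant metrics on a tree by a
strict Cauchy--Schwarz inequality, and turn the gain into an eigenvalue.
\end{abstract}

\section{Introduction}

Let $d=\lambda_1\ge\lambda_2\ge\dots\ge\lambda_n$ be the eigenvalues of a
$d$-regular graph, where $d\ge3$. The graph is \emph{Ramanujan} if
$|\lambda_i|\le2\sqrt{d-1}$ for all $i\ge2$. It is \emph{bipartite
Ramanujan} if it is bipartite and $\lambda_2\le2\sqrt{d-1}$. A family of
graphs is \emph{strongly explicit} if a deterministic algorithm lists the
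neighbors of a given vertex in time polynomial in $\log n$.

Bipartite Ramanujan graphs of all degrees were found by Marcus, Spielman
and Srivastava \cite{MSS}. Huang, McKenzie and Yau \cite{HMY} proved that
a large random regular graph is Ramanujan with probability about $0.69$,
and a recent preprint \cite{OAI} gives a deterministic polynomial time
construction for every fixed degree. Strongly explicit families are much
scarcer. Those of Lubotzky, Phillips and Sarnak \cite{LPS}, Margulis
\cite{Ma} and Morgenstern \cite{Mo}, as well as later ones (see
\cite{KPV}), are arithmetic. In all of them $d-1$ is a prime power and
the number of vertices has a special form.

Alon \cite{Al} asked for strongly explicit Ramanujan graphs of every
degree and size. He obtained approximate solutions by combining the
generators of \cite{LPS} for several primes, and by inserting or deleting
vertices in a good graph. The zig-zag product \cite{RVW} and its
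refinements \cite{BT} also derive a new graph from a known one by a fixed
rule. Each of these methods loses something in the eigenvalue, and it is
natural to look for a rule that loses nothing.

We prove that there is no such rule, in three precise senses. We do not
construct the graphs Alon asked for, and his problem remains open. Our
results show that it cannot be solved by these methods if the Ramanujan
property is all that is used about the starting graphs.

One obstruction is known. Ab\'ert, Glasner and Vir\'ag \cite{AGV} showed
that large Ramanujan graphs have few short cycles. This excludes every
product that creates short cycles everywhere, as the zig-zag product does
(see \cite{CCM} for sharp estimates in that case). Many operations,
however, create no short cycles. For example, the free product of three
groups of order $2$ has a subgroup of index $5$ which is a free product of
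seven such groups. Its generators turn any $3$-edge-colored cubic graph of
large girth into a $7$-regular graph of large girth, and $7$ is the first
degree missed by the arithmetic constructions. Operations of this kind
are our main concern.

A \emph{colored graph} is a $d$-regular graph $G$ with a proper edge
coloring by $s_1,\dots,s_d$. The group
$\Gamma_d=\langle s_1,\dots,s_d\mid s_i^2=1\rangle$ acts on its vertices
from the right. A \emph{template} over a group $\Gamma$ is a finite
connected $k$-regular graph $Y$, $k\ge3$, with a label $w(e)\in\Gamma$ on
each directed edge, such that reversing an edge inverts its label. We
allow multiple edges, loops and half-loops in $Y$ (a half-loop is its own
reverse and adds one to the degree). If $\Gamma=\Gamma_d$, the
\emph{product} $G\circ Y$ has vertex set $V(G)\times V(Y)$, and each edge
$e$ from $y$ to $y'$ joins $(v,y)$ to $(v\,w(e),y')$. Powers, changes of
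generators, derandomized squares, and the replacement, zig-zag and wide
replacement products all have this form.

Given $c:V(Y)\to\Gamma$, replacing $w(e)$ by $c(y)^{-1}w(e)c(y')$ only
renames the vertices of the product. We call $Y$ a \emph{coloring
template} if $k=d$ and, after such a change, the labels leaving every
vertex are $s_1,\dots,s_d$. The coloring template with one vertex is the
identity operation.

\begin{theo}
\label{t1}
Let $d,k\ge3$ and let $Y$ be a $k$-regular template over $\Gamma_d$.
\begin{enumerate}
\item If $Y$ is not a coloring template, then there is an $\epsilon>0$
such that for every sufficiently large even $n$ some simple colored
Ramanujan graph $G$ on $n$ vertices satisfies
$$\lambda_2(G\circ Y)\ge2\sqrt{k-1}+\epsilon.$$
\item If $Y$ is a coloring template with at least two vertices, then there
are arbitrarily large colored bipartite Ramanujan multigraphs $G$ with
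$\lambda_2(G\circ Y)>2\sqrt{k-1}$.
\end{enumerate}
\end{theo}

The second result concerns the number of vertices. Let $P$ be a finite
tree, with dangling half-edges added so that all degrees are $d$. Let $P'$
be any finite graph with all degrees $d$ and the same set of dangling
half-edges. The \emph{replacement} $P\to P'$ removes an induced copy of $P$
from a $d$-regular graph and attaches $P'$ in its place. An example, used
in \cite{Al}, is the deletion of a vertex followed by the addition of a
matching on its neighbors. By enlarging $P$ we may require a cycle-free
neighborhood of any fixed radius around the change, or change several
places at any fixed distance from each other.

\begin{theo}
\label{t2}
Suppose that $P$ and $P'$ have different numbers of vertices. Then there
are arbitrarily large $d$-regular Ramanujan graphs in which one
application of $P\to P'$, at a suitable copy of $P$, gives a graph that is
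not Ramanujan.
\end{theo}

Arithmetic graphs have more structure than general Ramanujan graphs, since
one vertex set carries a Ramanujan graph for each of many primes. One might
hope, for instance, to reach $k-1=6$ by using the primes $2$ and $3$
together. To treat this, let $F_1,\dots,F_m$ be non-archimedean local
fields with residue fields of sizes $q_1,\dots,q_m$, let $r\ge2$, and put
$$\GG_i=PGL_r(F_i),\qquad\GG=\GG_1\times\dots\times\GG_m.$$
If $r\ge3$, assume that no $F_i$ has characteristic $2$. Let $\Gamma$ be a
discrete subgroup of $\GG$ that projects injectively to each factor. For
$r=2$ this includes the quaternion groups of \cite{LPS,Ma,Mo}, with any
finite set of split primes inverted. For $r\ge3$ it includes the groups
behind the Ramanujan complexes of \cite{LSV} in odd characteristic.

Call a unitary representation $\pi$ of $\Gamma$ \emph{Ramanujan} if the
restriction of $\Ind_\Gamma^{\GG}\pi$ to each $\GG_i$ is tempered, that is,
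weakly contained in the regular representation. This is what the Ramanujan
conjecture provides for the nontrivial part of the functions on a
congruence quotient. For a template $Y$ over $\Gamma$, define the operator
$A_Y(\pi)$ on functions $u$ from $V(Y)$ to the space of $\pi$ by
$$(A_Y(\pi)u)(y)=\sum_{e:\,y\to y'}\pi(w(e))\,u(y').$$
For a permutation representation it is the adjacency operator of the
product.

\begin{theo}
\label{t3}
Let $Y$ be a $k$-regular template over $\Gamma$, and suppose that
$\|A_Y(\pi)\|\le2\sqrt{k-1}$ for every Ramanujan representation $\pi$.
Then $r=2$ and $k=q_i+1$ for some $i$. Moreover, the universal cover of $Y$
is isomorphic to the Bruhat--Tits tree of $\GG_i$, equivariantly for the
action of the fundamental group of $Y$ defined by the labels.
\end{theo}

The three proofs share one idea. The Ramanujan bound tolerates subgraphs
whose growth rate is below the square root of the growth rate of the tree,
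and it fails in the presence of faster growing ones. A template assigns
two lengths to a path, one in the new graph and one in the old. Unless
these lengths are proportional, a strict Cauchy--Schwarz inequality shows
that a random subgraph can be above the threshold for the first length and
below it for the second. If they are proportional, the two trees coincide.

Section 2 contains the inequality. Theorems \ref{t1} and \ref{t2} are
proved in Section 3, and Theorem \ref{t3} in Section 4. Section 5 discusses
the scope of the results and some open problems.

\section{Two metrics on a tree}

Throughout, $q=d-1$ and $b=k-1$. The \emph{norm} of a graph is the norm of
its adjacency operator on $\ell^2$. It is the supremum of the Rayleigh
quotients of finitely supported functions.

Let $\tY$ be the universal cover of a template $Y$. It is a $k$-regular
tree, and we write $\bar x$ for the image in $Y$ of a vertex $x$. The deck
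group $\Lambda$ is finitely generated and virtually free, and it acts
freely on the vertices. It is residually finite, so $Y$ has finite simple
covers of arbitrarily large girth. Fix $x_0\in\tY$, and let
$f(x)\in\Gamma$ be the product of the labels on the path from $x_0$ to
$x$. Then $\varphi(\gamma)=f(\gamma x_0)$ defines a homomorphism
$\varphi:\Lambda\to\Gamma$, and $f(\gamma x)=\varphi(\gamma)f(x)$.

\subsection{Two known facts}

In a $k$-regular graph with adjacency operator $A$, let $A_L$ be the
operator that sums over non-backtracking walks of length $L$. In terms of
the Chebyshev polynomials of the second kind,
$A_L=b^{L/2}(U_L-b^{-1}U_{L-2})(A/(2\sqrt b))$. Hence, for $t\ge0$,
\begin{equation}
\label{enb}
\|A\|\le2\sqrt b\cosh t\quad\Longrightarrow\quad
\|A_L\|\le2(L+1)(\sqrt b\,e^t)^L.
\end{equation}
The same holds for $A=A_Y(\pi)$.

The next lemma is the known obstruction. It uses the theorem of \cite{AGV}
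that an infinite $k$-regular unimodular random graph of norm $2\sqrt{k-1}$
is a tree.

\begin{lemma}
\label{lcyc}
If $N=\ker\varphi$ is nontrivial, then $N\backslash\tY$ has norm larger
than $2\sqrt b$.
\end{lemma}

\begin{proof}
The group $N$ is infinite, since a finite normal subgroup would fix a
$\Lambda$-invariant subtree, and hence all of $\tY$. Choose
$\Lambda'\le\Lambda$ of finite index with $\Lambda'\backslash\tY$ simple,
and put $N'=N\cap\Lambda'\ne1$. The graph $N'\backslash\tY$ contains a
cycle. If it is finite, its norm is $k$. Otherwise it is unimodular, because
$\Lambda'/N'$ acts on it freely with finitely many orbits, and its norm
exceeds $2\sqrt b$ by \cite{AGV}. It covers $N\backslash\tY$, whose norm is
therefore at least as large.
\end{proof}

\subsection{The main inequality}

Suppose that $\Lambda$ acts with finite vertex stabilizers on a
$(q+1)$-regular tree $T$, $q\ge2$, and that $f:V(\tY)\to V(T)$ is
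equivariant. Put $D(x,y)=\dist_T(f(x),f(y))$. The action on the subtree
spanned by the image of $f$ is proper and cocompact. By the
Milnor--\v Svarc lemma there are $c,C>0$ with
\begin{equation}
\label{eqi}
D(x,y)\ge c\dist(x,y)-C.
\end{equation}
The following lemma is an instance of the strict convexity of the Manhattan
curve, see Burger \cite{Bu} and Cantrell and Tanaka \cite{CT}. We give a
direct proof. Its first step is a form of bounded cancellation \cite{Co}.

\begin{lemma}
\label{lcs}
For a sufficiently large constant $C$, every $y$ on the path from $x$ to
$z$ satisfies
\begin{equation}
\label{eadd}
D(x,z)\ge D(x,y)+D(y,z)-C.
\end{equation}
Moreover, either there is an equivariant isomorphism $\tY\to T$, or there
is a $\rho<1$ such that for all $x$ and $L$
\begin{equation}
\label{ecs}
\sum_{y:\,\dist(x,y)=L}q^{-D(x,y)/2}\le C(\rho\sqrt b)^L.
\end{equation}
\end{lemma}

\begin{proof}
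Let $\ell$ be the largest value of $D$ on an edge. Choose $R\ge2$ so that
$\dist(x,y)\ge R$ implies $D(x,y)>2\ell$. Consider a path $y_0,\dots,y_j$
in $\tY$ with $j\ge R$. The walk in $T$ that joins
$f(y_0),\dots,f(y_{j-R})$ by geodesics stays at distance more than $\ell$
from $f(y_j)$. It therefore misses the segment from $f(y_{j-1})$ to
$f(y_j)$, and all its points have the same nearest point on this segment.
Thus
\begin{equation}
\label{einc}
D(y_0,y_j)-D(y_0,y_{j-1})=D(y_{j-R},y_j)-D(y_{j-R},y_{j-1}).
\end{equation}

Fix a finite connected simple cover of $Y$. Form the digraph whose states
are its non-backtracking walks of length $R-1$, with a transition
$\sigma\to\tau$ for each non-backtracking walk of length $R$ that starts
with $\sigma$ and ends with $\tau$. All outdegrees are $b$, and the digraph
is strongly connected since $k\ge3$. Let $g(\sigma,\tau)$ be the right hand
side of (\ref{einc}) for a lift of the corresponding walk. Up to a bounded
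error, $D(x,y)$ is the sum of $g$ along the path from $x$ to $y$. This
proves (\ref{eadd}).

Let $M_s$ be the matrix with entry $q^{-sg(\sigma,\tau)}$ at each
transition, and let $\mu_s$ be its Perron eigenvalue. Then, up to constant
factors,
$$\sum_{y:\,\dist(x,y)=L}q^{-sD(x,y)}\asymp\mu_s^L.$$
The fibers of $f$ have bounded size, and a sphere of radius $j$ in $T$ has
$O(q^j)$ vertices. So $\sum_yq^{-sD(x,y)}$ converges for every $s>1$, and
by continuity $\mu_1\le1$. Let $v$ be a positive vector with $M_1v=\mu_1v$.
By Cauchy--Schwarz,
$$
(M_{1/2}\sqrt v)(\sigma)=\sum_{\sigma\to\tau}
\bigl(q^{-g(\sigma,\tau)}v(\tau)\bigr)^{1/2}
\le\sqrt{b\mu_1v(\sigma)}\le\sqrt b\,\sqrt{v(\sigma)}.
$$
If the inequality is strict at some state, then $\mu_{1/2}<\sqrt b$ by
irreducibility, and (\ref{ecs}) follows.

Otherwise $q^{-g(\sigma,\tau)}v(\tau)=v(\sigma)/b$ for every transition.
Multiplying along a path gives $D(x,y)=\kappa\dist(x,y)+O(1)$, where
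$q^\kappa=b$. Hence translation lengths in $T$ are $\kappa$ times those in
$\tY$. A minimal irreducible action on a metric tree is determined, up to
equivariant isometry, by its translation lengths \cite{CM}. So $\tY$, with
edges of length $\kappa$, embeds equivariantly and isometrically in $T$.
Its vertices are branch points, so they map to vertices of $T$. Thus
$\kappa$ is a positive integer and $b\le q$. Since $b=q^\kappa$, we get
$\kappa=1$ and $b=q$, and the embedding is an isomorphism.
\end{proof}

\section{Products and replacements}

In this section $\Gamma=\Gamma_d$, and $T$ is its colored Cayley tree. Call
a subgroup $H\le\Gamma$ \emph{subcritical} if it is finitely generated, the
graph $H\backslash T$ is simple, and $\sum_{h\in H}q^{-|h|/2}<\infty$,
where $|h|$ is the word length. We first find a subcritical graph whose
product with $Y$ has large norm. We then place a large piece of it inside
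a finite Ramanujan graph.

\subsection{A subcritical graph with a bad product}

\begin{prop}
\label{pperc}
If $Y$ is not a coloring template, then there is a subcritical
$H\le\varphi(\Lambda)$ such that the component of $(H,\bar x_0)$ in
$(H\backslash T)\circ Y$ has norm larger than $2\sqrt b$.
\end{prop}

\begin{proof}
The map $x\mapsto(Hf(x),\bar x)$ identifies this component with
$\varphi^{-1}(H)\backslash\tY$. If $\varphi$ is not injective, take $H=1$
and apply Lemma \ref{lcyc}.

Assume that $\varphi$ is injective, so that Lemma \ref{lcs} applies. If
there were an equivariant isomorphism $F:\tY\to T$, then
$f(x)^{-1}F(x)$ would depend only on $\bar x$. Changing the labels by this
function would give the edge $xx'$ the label $F(x)^{-1}F(x')$, and $Y$
would be a coloring template. Hence (\ref{ecs}) holds. Fix $p<1$ with
$$p\sqrt b>1\qquad\text{and}\qquad\sigma:=p\rho\sqrt b<1.$$
Let $L$ be large, and let $Z=\Lambda'\backslash\tY$ be a finite cover of
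$Y$ of girth more than $2L$. Give each non-backtracking walk in $Z$ the
weight $q^{-D/2}$, where $D$ is evaluated at the ends of a lift. Declare
each edge of $Z$ open with probability $p$, independently. Call a vertex
\emph{heavy} if the open paths of length $L$ starting at it have total
weight more than $\eta=\frac12q^{-C/2}$. Let $Z'$ be the graph of open
edges with the heavy vertices deleted.

Condition on a given path $W$ of length $L$ being open, and let $x$ be one
of its vertices. A path of length $L$ from $x$ follows $W$ for some number
$j$ of steps, in one of two directions. By the girth assumption it then
uses no other edge of $W$. By (\ref{eqi}), (\ref{eadd}) and (\ref{ecs}),
the conditional expectation of the total weight at $x$ is at most
$$
2\sum_{j=0}^Lq^{C/2}\,q^{-(cj-C)/2}\,C\sigma^{L-j}=O(L\tau^L),
\qquad\tau=\max\{\sigma,q^{-c/2}\}<1.
$$
By Markov's inequality, the conditional probability that $W$ contains a
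heavy vertex is $O(L^2\tau^L)$, which is below $1/2$ for large $L$. So the
expected number of directed paths of length $L$ in $Z'$ is at least
$\frac12(pb)^L|V(Z)|$. Fix an outcome with at least this many. Some
component $Z_0$ of $Z'$ then contains at least $\frac12(pb)^L|V(Z_0)|$
such paths.

Let $\Lambda_0\le\Lambda'$ be the stabilizer of a component of the preimage
of $Z_0$ in $\tY$, and put $H=\varphi(\Lambda_0)$. Thus
$\Lambda_0\cong\pi_1(Z_0)$ is finitely generated, and
$\Lambda_0\backslash\tY$ contains $Z_0$. In this graph the indicator of
$Z_0$ shows that $\|A_L\|\ge\frac12(pb)^L$. For large $L$ this exceeds
$2(L+1)b^{L/2}$, so the norm is larger than $2\sqrt b$ by (\ref{enb}).

It remains to check that $H$ is subcritical. No vertex of $Z_0$ is heavy.
Cutting a walk into blocks of length $L$ and using (\ref{eadd}), we see
that the non-backtracking walks of length $jL$ from a vertex of $Z_0$,
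inside $Z_0$, have total weight at most $(q^{C/2}\eta)^j=2^{-j}$. Hence the
total weight of these walks over all lengths is finite. The closed ones
correspond to the elements of $\Lambda_0$. A change of base point changes
$D$ by a bounded amount, so $\sum_{h\in H}q^{-|h|/2}<\infty$. Finally, by
(\ref{eqi}) every nontrivial element of $H$ has translation length at least
$2cL\ge3$ in $T$, so $H\backslash T$ is simple.
\end{proof}

\subsection{Completion to a Ramanujan graph}

Attaching a prescribed piece to a good expander is a familiar way to build
nearly Ramanujan graphs, see \cite{Ka,MM,AW}. We need the exact bound, and
obtain it from the following result.

\begin{theo}[\cite{HMY}, Theorems 1.1 and 1.2]
\label{thmy}
Fix $d\ge3$ and $a>0$, and take a uniformly random simple $d$-regular graph
on $N$ vertices. With probability tending to one,
$$|\lambda_i-\gamma_i|\le N^{-2/3+a}\min\{i,N-i+1\}^{-1/3}
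\qquad(2\le i\le N),$$
where the Kesten--McKay measure of $[\gamma_i,2\sqrt q]$ is
$(i-1/2)/(N-1)$. Each of $N^{2/3}(\lambda_2-2\sqrt q)$ and
$N^{2/3}(-\lambda_N-2\sqrt q)$ converges in distribution to a positive
multiple of a Tracy--Widom (GOE) variable, which is negative with
probability about $0.83$.
\end{theo}

\begin{prop}
\label{pemb}
Let $H$ be subcritical. For all sufficiently large even $n$, a given finite
induced subgraph of $H\backslash T$ is an induced subgraph, with its
colors, of a simple colored Ramanujan graph on $n$ vertices.
\end{prop}

\begin{proof}
Put $z=2\sqrt q$. The Green function of $z-A$ on $T$ is
$$g(x,y)=\frac{\sqrt q}{q-1}\,q^{-\dist(x,y)/2}.$$

\emph{The prescribed piece.}
Enlarge the given subgraph to a finite connected induced subgraph $B$ of
even order that contains all cycles of $H\backslash T$. Each edge leaving
$B$ leads into a tree that does not return to $B$. Let $t$ be the diagonal
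matrix that counts these edges at each vertex of $B$. We claim that
\begin{equation}
\label{epd}
z-A_B-t/\sqrt q\quad\text{and}\quad z+A_B-t/\sqrt q
\quad\text{are positive definite.}
\end{equation}
For a vertex $x$ of $H\backslash T$ with a lift $\tilde x$, let $u(x)$ be
the sum of $g(\tilde x,y)$ over all $y\in T$ lying above $B$. This is
finite, since $H$ is subcritical, and $(z-A)u=1$ on $B$. Along an edge
leaving $B$ every term of the sum is divided by $\sqrt q$. So the first
matrix in (\ref{epd}) maps the positive vector $u|_B$ to the all ones
vector. A symmetric matrix with nonpositive off-diagonal entries that maps
a positive vector to a positive vector is positive definite. The claim for
the second matrix follows by replacing a vector by its absolute value.

\emph{The random part.}
Let $N=n-|V(B)|$. With probability tending to one, a random $d$-regular
graph of even order $N$ has a proper $d$-edge-coloring \cite{RW} and has
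$o(N)$ cycles of each fixed length. By Theorem \ref{thmy} and a union bound,
we can choose such graphs $G_0$ which also satisfy the estimate on the
$\lambda_i$ with $a=0.01$, and have $\lambda_2,|\lambda_N|\le z-N^{-0.7}$.
For $i\ge N^{0.1}$ the estimate gives $z-\lambda_i=\Omega((i/N)^{2/3})$.
Hence
\begin{equation}
\label{eui}
\frac1N\sum_{i=1}^N|z-\lambda_i|^{-5/4}
=O\Bigl(N^{0.1+0.875-1}+\frac1N\sum_{i=1}^N(i/N)^{-5/6}\Bigr)=O(1).
\end{equation}

As $B$ has even order, the number of edges of color $s_i$ leaving it is
even, say $2m_i$. For each $i$ choose $m_i$ independent uniformly random
directed edges of color $s_i$ in $G_0$. With probability tending to one,
their neighborhoods of any fixed radius are disjoint trees. Let $U$ be the
set of their ends, and let $J$ be the adjacency matrix of the matching they
form on $U$. Let $K$ be the $U\times U$ block of $(z-A_{G_0})^{-1}$. We
claim that, in probability,
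\begin{equation}
\label{eK}
K\longrightarrow\frac{\sqrt q}{q-1}\Bigl(I+\frac J{\sqrt q}\Bigr)
=(\sqrt q\,I-J)^{-1}.
\end{equation}
Fix $\delta>0$. Truncate the function $(z-\lambda)^{-1}$ and approximate
the result uniformly on $[-z,z]$. By (\ref{eui}) this gives a polynomial
$h$ such that $(z-\lambda)^{-1}-h(\lambda)$ has $L^1$-norm at most
$\delta$, both for the Kesten--McKay measure and, for large $N$, for the
empirical spectral measure of $G_0$. The matrix
$E=(z-A_{G_0})^{-1}-h(A_{G_0})$ satisfies
$|E_{xy}|\le(|E|_{xx}+|E|_{yy})/2$, where $|E|=(E^2)^{1/2}$. Each vertex of
$U$ is uniformly distributed in $G_0$, so the expectation of $|E_{xy}|$ is
at most $\delta$ for all $x,y\in U$. In the same way, the entries of
$h(A_T)$ are within $\delta$ of $g$. With probability tending to one, the
entries of $h(A_{G_0})$ on $U$ equal those of the tree within each chosen
edge, and vanish between different edges. This proves (\ref{eK}).

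The same argument at the other end of the spectrum shows that the
$U\times U$ block of $(z+A_{G_0})^{-1}$ tends to $(\sqrt q\,I+J)^{-1}$. Fix
choices of the edges for which both limits hold.

\emph{Gluing.}
Delete the chosen edges from $G_0$. Attach the edges leaving $B$
bijectively to $U$, respecting the colors. The result is a simple colored
graph $G$ on $n$ vertices in which $B$ is induced. Let $M$ be its adjacency
matrix between $B$ and $U$, so that $MM^{\top}=t$.

Let $Q$ be the principal block of $z-A_{G_0}$ on $V(G_0)\setminus U$. For
large $N$ the matrix $K$ is positive definite. So $Q$ is invertible, with
Schur complement $K^{-1}$. Inertia is additive under Schur complements,
and $z-A_{G_0}$ has exactly one negative eigenvalue, so the same is true of
$Q$. The block $Q$ also occurs in $z-A_G$, where its Schur complement is
$$
\begin{pmatrix}K^{-1}+J&-M^{\top}\\-M&z-A_B\end{pmatrix}\longrightarrow
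\begin{pmatrix}\sqrt q\,I&-M^{\top}\\-M&z-A_B\end{pmatrix}.
$$
The limit is positive definite by (\ref{epd}). Thus, for large $n$, all
eigenvalues of $z-A_G$ but one are positive, and $\lambda_2(G)<z$. For
$z+A_G$ the eliminated block is positive definite, and the Schur complement
tends to the last matrix with the signs of $M$ and $A_B$ reversed. By
(\ref{epd}) again, $\lambda_n(G)>-z$.
\end{proof}

\subsection{The proof of Theorem \ref{t1}}

For the first part, take $H$ from Proposition \ref{pperc}. For some
$\epsilon>0$ there is a finitely supported function $u$ on
$(H\backslash T)\circ Y$ with Rayleigh quotient $2\sqrt b+2\epsilon$. This
quotient depends only on a finite subgraph of $H\backslash T$. Proposition
\ref{pemb} places that subgraph in a colored Ramanujan graph $G$ on $n$
vertices, and $u$ has the same quotient in $G\circ Y$. Subtracting the mean
of $u$ changes the quotient by $O(1/n)$. Hence
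$\lambda_2(G\circ Y)\ge2\sqrt b+\epsilon$ for large $n$.

For the second part we may assume that the labels of $Y$ form a proper
coloring. Let $Y_2$ be the bipartite double cover of $Y$. If $G$ is
bipartite, then $G\circ Y$ covers $Y_2$. So if $\lambda_2(Y_2)>2\sqrt q$, any
of the bipartite Ramanujan graphs of \cite{MSS}, properly colored, will do.
Otherwise $Y_2$ is a connected bipartite Ramanujan multigraph. By
\cite{HPS} it has a bipartite Ramanujan cover $G$ with any given number of
sheets, which inherits its coloring. The pairs $(v,y)$ with $v$ above $y$
form a component of $G\circ Y$, and it is not the whole graph because
$|V(Y)|\ge2$. Thus $\lambda_2(G\circ Y)=d$. \hfill$\Box$

\subsection{The proof of Theorem \ref{t2}}

View $P$ as a subtree of $T$. By Proposition \ref{pemb} with $H=1$, it is
an induced subgraph of an arbitrarily large colored Ramanujan graph $X$.
Let $Y$ be the result of replacing it by $P'$. If $Y$ is not Ramanujan we
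are done, so assume that it is. In particular $Y$ is connected.

We make $Y$ a template. Fix $o\in V(P)$, and let $\iota:V(Y)\to V(X)$ send
$P'$ to $o$ and fix all other vertices. Label the edges inside $P'$ by $1$,
and the edges disjoint from $P'$ by their colors. Label an edge leaving
$P'$ by the word read on the path in $P$ that starts at $o$ and exits
through the same half-edge. Then $\iota(y)w(e)=\iota(y')$ for every edge
$e$ from $y$ to $y'$. So $\varphi(\Lambda)$ fixes the vertex
$\iota(\bar x_0)$, and $\varphi(\Lambda)\backslash T$ covers $X$.

If $Y$ were a coloring template, it would be isomorphic to
$\varphi(\Lambda)\backslash T$, and $|V(X)|$ would divide $|V(Y)|$. This is
impossible for large $X$, since the two numbers differ by a nonzero
constant. Let $H$ be given by Proposition \ref{pperc}. The graph
$S=H\backslash T$ covers $X$. In $S\circ Y$, the pairs $(v,y)$ with $v$
above $\iota(y)$ span exactly the graph obtained from $S$ by replacing
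every lift of $P$ by $P'$. This graph contains the component of
$(H,\bar x_0)$, so it carries a finitely supported function with Rayleigh
quotient larger than $2\sqrt q$. The quotient depends only on a finite part
of $S$ and on finitely many of the replacements.

Place this part in a large Ramanujan graph by Proposition \ref{pemb}, and
perform these replacements one at a time. The lifts of $P$ are disjoint and
pairwise nonadjacent, so each remains an induced copy until it is replaced.
The first graph in the sequence is Ramanujan and, as in the previous proof,
the last one is not. Some single step therefore destroys the property.
\hfill$\Box$

\section{Arithmetic constructions}

We now use the notation of Theorem \ref{t3}. Let $K_i\le\GG_i$ be the
standard maximal compact subgroup, and put $K=\prod_iK_i$. For $a\in\GG$,
let $m_i(a)$ be the number of cosets of $K_i$ in $K_ia_iK_i$. By the Cartan
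decomposition, the sum of $m_i(a)^{-s}$ over the double cosets of $K_i$ in
$\GG_i$ converges for every $s>0$.

The regular representation of $\Gamma$ is Ramanujan, and for it $A_Y(\pi)$
is the adjacency operator of a union of copies of
$\ker\varphi\backslash\tY$. By Lemma \ref{lcyc}, the hypothesis of the
theorem forces $\varphi$ to be injective. We therefore regard $\Lambda$ as
a subgroup of $\Gamma$. Put $|\gamma|=\dist(x_0,\gamma x_0)$ and
$\Lambda_i=\Lambda\cap\GG_iK$, and define
$$S_i(p)=\sum_{\gamma\in\Lambda_i}p^{|\gamma|}\,m_i(\gamma)^{-1/2}.$$
Theorem \ref{t3} follows at once from the next two lemmas.

\begin{lemma}
\label{lrep}
If $b^{-1/2}<p<1$ and $S_i(p)<\infty$ for all $i$, then some Ramanujan
representation $\pi$ has $\|A_Y(\pi)\|>2\sqrt b$.
\end{lemma}

\begin{proof}
The kernel $p^{\dist(x,y)}$ on $\tY$ is positive definite \cite{Ha}. Indeed,
it is the probability that $x$ and $y$ lie in the same percolation cluster.
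So there is a Hilbert space spanned by unit vectors $\xi_x$ with
$\langle\xi_x,\xi_y\rangle=p^{\dist(x,y)}$. It carries the unitary
representation $\sigma(\gamma)\xi_x=\xi_{\gamma x}$ of $\Lambda$. Let
$\pi=\Ind_\Lambda^\Gamma\sigma$. Its restriction to $\Lambda$ contains
$\sigma$.

The substitution $F(x)=\pi(f(x))u(\bar x)$ identifies $A_Y(\pi)$ with the
adjacency operator of $\tY$, acting on the functions that satisfy
$F(\gamma x)=\pi(\gamma)F(x)$ for $\gamma\in\Lambda$. For $F(x)=\xi_x$ we
have $\langle A_LF,F\rangle=kb^{L-1}p^L\|F\|^2$. Since $pb>\sqrt b$,
(\ref{enb}) gives $\|A_Y(\pi)\|>2\sqrt b$.

It remains to show that $\Ind_\Gamma^{\GG}\pi=\Ind_\Lambda^{\GG}\sigma$ is
tempered on each factor. A dense subspace is spanned by the functions
$$\Psi(h)=\sum_{\gamma\in\Lambda}1_{K'g}(\gamma^{-1}h)\,\xi_{\gamma x},$$
where $g\in\GG$, $x\in\tY$, and $K'=\prod_jK'_j$ is an open subgroup of
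$K$. For $a\in\GG_i$, unfolding the integral over $\Lambda\backslash\GG$
gives
\begin{equation}
\label{ecoef}
\langle a\Psi,\Psi\rangle=\sum_{\gamma\in\Lambda}p^{\dist(x,\gamma x)}
\vol(K'\cap\gamma K'\gamma^{-1})\,1_{K'\gamma K'}(gag^{-1}).
\end{equation}
Only elements of $\Lambda_i$ contribute. For such an element the volume in
(\ref{ecoef}) is $O(1/m_i(\gamma))$, and the indicator is supported on a
subset of $\GG_i$ of measure $O(m_i(\gamma))$. Here the constants depend on
$K'$ but not on $\gamma$. Also $\dist(x,\gamma x)=|\gamma|+O(1)$. By the
triangle inequality, the $L^2(\GG_i)$-norm of (\ref{ecoef}) is $O(S_i(p))$,
which is finite.

By Godement's theorem \cite[13.8.6]{Di}, a continuous square integrable
positive definite function is a coefficient of the regular representation.
So each $\Psi$ generates a tempered representation of $\GG_i$, and the
closed span of these representations is tempered too.
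\end{proof}

\begin{lemma}
\label{lsum}
For each $i$, either $S_i(p)<\infty$ for some $p>b^{-1/2}$, or $r=2$ and
$\tY$ is equivariantly isomorphic to the Bruhat--Tits tree $T_i$ of $\GG_i$.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be the exponents of convergence of
$$\sum_{\gamma\in\Lambda_i}b^{-s|\gamma|}\qquad\text{and}\qquad
\sum_{\gamma\in\Lambda_i}m_i(\gamma)^{-s}.$$
Clearly $\alpha\le1$. The group $\Lambda_i$ embeds as a discrete subgroup
of $\GG_i$, so it meets $K_iaK_i$ in $O(m_i(a))$ elements, and $\beta\le1$.
If $\min\{\alpha,\beta\}<1$, we can choose conjugate exponents $s,s'$ close
to $2$ with $s/2>\alpha$ and $s'/2>\beta$. H\"older's inequality then gives
$S_i(p)<\infty$ for all $p$ sufficiently close to $b^{-1/2}$. There are
three cases.

\emph{Case 1: $r\ge3$.}
Lattices in $\GG_i$ are infinite and have property (T), while $\Lambda_i$
is virtually free. So $\Lambda_i$ has infinite covolume. The image of
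$SL_r(F_i)$ is normal and cocompact in $\GG_i$, and hence it fixes no
nonzero vector in $L^2(\Lambda_i\backslash\GG_i)$. By Oh's bound
\cite[Theorem 1.1]{Oh}, in such a representation the coefficients of
$K_i$-fixed vectors are $O(m_i(a)^{-c})$ for some $c>0$. As in
(\ref{ecoef}), the coefficient of $\sum_{\gamma\in\Lambda_i}1_{\gamma K_i}$
at $a$ is $\vol(K_i)|\Lambda_i\cap K_iaK_i|/m_i(a)$. Therefore
$|\Lambda_i\cap K_iaK_i|=O(m_i(a)^{1-c})$, and $\beta<1$.

\emph{Case 2: $r=2$, and $\Lambda$ has unbounded orbits in $T_j$ for some
$j\ne i$.}
Stabilizers of ends in $\GG_j$ are solvable. As $\Lambda$ embeds in $\GG_j$
and is not virtually solvable, it preserves no end and no pair of ends of
$T_j$. By ping-pong it contains a nonabelian free group acting freely on
$T_j$. Let $\Delta\supseteq\Lambda_i$ be the stabilizer in $\Lambda$ of the
vertex fixed by $K_j$. The free group acts freely on $\Lambda/\Delta$, so
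the Schreier graph of $\Delta$ is nonamenable. The graph
$\Delta\backslash\tY$ is quasi-isometric to it, and thus has norm less than
$k$. The number of $\gamma\in\Delta$ with $|\gamma|=L$ is a diagonal entry
of $A_L$ in this graph. Hence $\alpha<1$ by (\ref{enb}).

\emph{Case 3: $r=2$, and $\Lambda$ has bounded orbits in $T_j$ for all
$j\ne i$.}
Now $\Lambda_i$ has finite index in $\Lambda$, so $\Lambda$ acts on $T_i$
with finite vertex stabilizers. Let $o$ be the vertex fixed by $K_i$, and
apply Lemma \ref{lcs} to the map $x\mapsto f(x)o$. Either there is an
equivariant isomorphism $\tY\to T_i$, or (\ref{ecs}) holds with $q=q_i$. In
the latter case $m_i(\gamma)\ge q_i^{D(x_0,\gamma x_0)}$ gives
$S_i(p)\le C\sum_L(p\rho\sqrt b)^L$. This is finite for
$p<\rho^{-1}b^{-1/2}$.
\end{proof}

\section{Concluding remarks}

\begin{itemize}
\item
The theorems concern what follows from the Ramanujan property of the input.
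The representation in Lemma \ref{lrep} is infinite dimensional, and Theorem
\ref{t3} does not exclude that a template gives Ramanujan graphs on
particular congruence quotients for some other reason. Similarly, Theorem
\ref{t2} does not exclude a replacement whose location is chosen using
global information about the graph.
\item
In Lemma \ref{lrep}, $\pi\otimes\pi'$ is Ramanujan for every unitary
representation $\pi'$ of $\Gamma$, because tensoring only multiplies the
terms of (\ref{ecoef}) by bounded factors. So Theorem \ref{t3} remains true
if one may also use the Ramanujan property of twists of $\pi$, such as
those coming from auxiliary congruence conditions.
\item
The $\epsilon$ in Theorem \ref{t1} depends on the template, so the theorem
does not rule out nearly Ramanujan graphs obtained from larger and larger
templates. It would be interesting to decide whether, for fixed $d\ne k$,
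the loss is bounded away from zero over all templates with $\varphi$
injective.
\item
We know of no strongly explicit infinite family of $7$-regular Ramanujan
graphs. By Theorem \ref{t3}, a construction by a fixed template over a
quaternion group would need a spectral input other than temperedness.
\end{itemize}

\end{document}
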